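# A short proof of the Caviglia–De Stefani bound on quadratic strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviglia and De Stefani proved that an unmixed radical homogeneous ideal $I$ of height $h$, over any field, satisfies $\beta_{i,i+2}(I)\le\binom{2h}{i+2}-2\binom h{i+2}$. We give a short proof by Noether normalization and a count of leading monomials. The proof does not need $I$ to be radical. It also gives a sharp bound for every homogeneous ideal in terms of its height and big height.

## 1. Introduction

Let $S$ be a standard graded polynomial ring in $N$ variables over a field $K$. For a proper homogeneous ideal $I$, put $\beta_{i,j}(I)=\dim_K\operatorname{Tor}^S_i(I,K)_j$. The ideal is *unmixed* if all associated primes of $S/I$ have the same height.

### Previous results

Suppose that $I$ is a prime of height $h$ containing no linear forms. When $K$ is algebraically closed, Castelnuovo's classical bound is $\beta_{0,2}(I)\le\binom{h+1}2$. Han and Kwak [5] extended it to the whole quadratic strand $\beta_{i,i+2}(I)$.

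Over an arbitrary field, Caviglia and De Stefani [1] proved $\beta_{0,2}(I)\le 2h^2+h$. They also gave doubly exponential bounds for the Betti numbers of radical ideals. In [2, Theorem A] they proved the following sharp bound under the additional hypothesis that $I$ is radical.

**Theorem 1.** *Let $K$ be any field, and let $I\subset S$ be an unmixed homogeneous ideal of height $h$. Then, for all $i\ge0$,*
$$\beta_{i,i+2}(I)\le\binom{2h}{i+2}-2\binom h{i+2}.$$
*In particular, $I$ has at most $h^2$ minimal quadratic generators.*

The proof in [2] is the only earlier one I know. It uses a theorem of Chardin to pass to an almost complete intersection, which is then degenerated to a monomial ideal. It continues with the Mermin–Murai case of the lex-plus-powers conjecture, Murai's formula for the Betti numbers of lex-plus-powers ideals, and an analysis of consecutive cancellations.

### What is new

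The main contribution is the proof of Theorem 1 in Sections 2 and 3, which uses none of those tools. Its inputs are Noether normalization, the normality of polynomial rings, and the computation of Tor by the Koszul complex. It removes the radical hypothesis and needs no separate argument when $I$ contains linear forms.

The idea is easiest to see for quadrics, with $I_1=0$. Write $S=A[y_1,\dots,y_h]$, where $A$ is a Noether normalization of $R=S/I$. Since $I$ is unmixed and $A$ is normal, **the quotient $R/A$ is a torsion-free $A$-module**. The quadrics of $I$ with no terms $y_jy_k$ are linear relations among the $h$ classes of the $y_j$ in $R/A$. Comparing leading monomials shows that there are at most $\binom h2$ independent such relations. Hence
$$\dim I_2\le\binom{h+1}2+\binom h2=h^2.$$
The same count, applied to Koszul cycles, bounds the whole strand.

A small variation gives a second new result, with no unmixedness hypothesis. The *big height* of $I$ is the largest height of an associated prime of $S/I$, embedded primes included.

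**Theorem 2.** *Let $K$ be any field, and let $I\subset S$ be a proper homogeneous ideal of height $c$ and big height $h$. Then, for all $i\ge0$,*
$$\beta_{i,i+2}(I)\le\binom{c+h}{i+2}-\binom c{i+2}-\binom h{i+2}.$$
*In particular, $I$ has at most $ch$ minimal quadratic generators.*

Section 4 proves Theorem 2, and Section 5 shows that both theorems are sharp. Neither section is needed for Theorem 1.

## 2. Two estimates for Koszul cycles

Let $A=K[x_1,\dots,x_d]$, and let $M$ be a graded $A$-module with $\dim_K M_1<\infty$. For $T=\{a_1<\dots<a_p\}$, write
$$e_T=x_{a_1}\wedge\dots\wedge x_{a_p}\in\Lambda^pA_1,\qquad x_T=x_{a_1}\cdots x_{a_p}\in A.$$
Let $z^A_p(M)$ be the dimension of the kernel of the Koszul differential
$$\partial:\Lambda^pA_1\otimes M_1\longrightarrow\Lambda^{p-1}A_1\otimes M_2,\qquad \partial(e_T\otimes w)=\sum_{a\in T}\pm\, e_{T\setminus\{a\}}\otimes x_aw.$$
We call the elements of this kernel *cycles*. Thus $z_0^A(M)=\dim M_1$, and we set $z_{-1}^A(M)=0$.

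**Lemma 3.** *If $M$ is torsion-free and $m=\dim M_1$, then $z_p^A(M)\le\binom m{p+1}$ for all $p\ge0$.*

*Proof.* We may replace $M$ by the submodule generated by $M_1$. It is then finitely generated and torsion-free, so it embeds in a free $A$-module of finite rank. Fix a monomial order on this free module. By Gaussian elimination, $M_1$ has a basis $w_1,\dots,w_m$ with distinct leading monomials $\mu_1,\dots,\mu_m$. Put
$$C_j=\{a:\ x_a\mu_j=x_b\mu_k\text{ for some }b\text{ and some }k<j\}.$$
Each $k<j$ contributes at most one index $a$, because $x_a$ must be the unique variable with a larger exponent in $\mu_k$ than in $\mu_j$. So $|C_j|\le j-1$.

Order the basis vectors $e_T\otimes w_j$ first by the monomial $x_T\mu_j$, and then by $j$. This is a total order. Let $e_T\otimes w_j$ be the leading basis vector of a nonzero cycle $\sum\lambda_{T',k}\,e_{T'}\otimes w_k$. We claim that $T\subseteq C_j$.

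Take $a\in T$ and put $U=T\setminus\{a\}$. The coefficient of $e_U$ in the differential of the cycle is
$$\sum_{b\notin U}\ \sum_{k}\pm\lambda_{U\cup\{b\},k}\,x_bw_k=0.$$
By the choice of $(T,j)$, each nonzero summand has leading monomial $x_b\mu_k\le x_a\mu_j$. The leading monomial of the summand indexed by $(a,j)$ must cancel, so some other nonzero summand has $x_b\mu_k=x_a\mu_j$. The tie-breaking rule gives $k<j$. Thus $a\in C_j$, proving the claim.

The dimension of the space of cycles is the number of distinct leading basis vectors of its nonzero elements. Therefore
$$z_p^A(M)\le\sum_{j=1}^m\binom{j-1}p=\binom m{p+1}.\qquad\square$$

The ingredients of this lemma are classical. The order is of the kind introduced by Schreyer [3, Chapter 15], and $\binom m{p+1}$ is Taylor's bound for a module with $m$ monomial generators. The vanishing for $p\ge m$ is a form of Green's vanishing theorem [4, Theorem 3.a.1].

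The second estimate is the usual way of adding a variable to a Koszul complex.

**Lemma 4.** *If $B=A[y_1,\dots,y_s]$ and $M$ is a graded $B$-module with $\dim M_1<\infty$, then*
$$z_p^B(M)\le\sum_{k=0}^p\binom s{p-k}z_k^A(M).$$

*Proof.* By induction and Pascal's rule, it suffices to treat $B=A[y]$. An element of $\Lambda^pB_1\otimes M_1$ is uniquely of the form $u+y\wedge v$, with $u\in\Lambda^pA_1\otimes M_1$ and $v\in\Lambda^{p-1}A_1\otimes M_1$. Its differential is
$$(\partial u+yv)-y\wedge\partial v,$$
where $yv$ denotes multiplication in the factor $M$. If the element is a cycle, then $\partial v=0$. If moreover $v=0$, then $\partial u=0$. Hence $z_p^B(M)\le z_{p-1}^A(M)+z_p^A(M)$. $\square$

We will evaluate such sums by Vandermonde's identity, in the form
$$\sum_{k=0}^{n-1}\binom s{n-1-k}\binom m{k+1}=\binom{s+m}n-\binom sn.\tag{1}$$

## 3. Proof of Theorem 1

Extending $K$ to a rational function field $K(\tau)$ preserves Betti numbers and the heights of associated primes. We may therefore assume that $K$ is infinite. Put
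$$R=S/I,\qquad t=\dim I_1,\qquad n=i+2.$$

**Step 1: Express the Betti number by cycles.** The number $\beta_{i,i+2}(I)=\dim\operatorname{Tor}^S_{n-1}(R,K)_n$ is the dimension of the middle homology of
$$\Lambda^nS_1\longrightarrow\Lambda^{n-1}S_1\otimes R_1\longrightarrow\Lambda^{n-2}S_1\otimes R_2.$$
Use a basis of $S_1$ that extends a basis of $I_1$. The first map kills the $\binom tn$ basis wedges whose factors all lie in $I_1$. It sends the other basis wedges to nonzero vectors with disjoint supports. Its rank is therefore $\binom Nn-\binom tn$, and
$$\beta_{i,i+2}(I)=z^S_{n-1}(R)-\binom Nn+\binom tn.\tag{2}$$

**Step 2: Find a torsion-free quotient.** By Noether normalization, we can choose linear coordinates such that
$$S=A[y_1,\dots,y_h],\qquad A=K[x_1,\dots,x_{N-h}],$$
and $R$ is finite over $A$. For each associated prime $P$ of $R$, the ring $S/P$ has dimension $N-h$ and is finite over $A/(P\cap A)$. This forces $P\cap A=0$. So $A\subseteq R$, and every nonzero element of $A$ is a nonzerodivisor on $R$.

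We now observe:

$(*)$ *If $a\in A$ is a nonzerodivisor on $R$, then it is a nonzerodivisor on $R/A$.*

Indeed, suppose that $r\in R$ and $ar=b\in A$. Inside $R[1/a]\supseteq R$, the element $r=b/a$ lies in $A[1/a]$ and is integral over $A$. Since $A$ is integrally closed, $r\in A$.

Thus $R/A$ is a torsion-free $A$-module. Its degree-one part has dimension $(N-t)-(N-h)=h-t$.

**Step 3: Count.** A cycle with coefficients in $R$ maps to a cycle with coefficients in $R/A$. The kernel of this map consists of the cycles with coefficients in $A$. Applying Lemma 3 to $A$ and to $R/A$ gives
$$z_k^A(R)\le z_k^A(A)+z_k^A(R/A)\le\binom{N-h}{k+1}+\binom{h-t}{k+1}.$$
By Lemma 4 and (1),
$$z^S_{n-1}(R)\le\left[\binom Nn-\binom hn\right]+\left[\binom{2h-t}n-\binom hn\right].$$
Substituting in (2), we obtain
$$\beta_{i,i+2}(I)\le\binom{2h-t}n+\binom tn-2\binom hn\le\binom{2h}n-2\binom hn.$$
For $n=2$, the right side is $h^2$. $\blacksquare$

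## 4. Proof of Theorem 2

Again assume that $K$ is infinite, and keep the notation $R,t,n$. Formula (2) holds for every proper homogeneous ideal.

Choose general linear forms $x_1,\dots,x_{N-c}$. They form a system of parameters of $R$. For each of the finitely many associated primes $P$, the first $\dim S/P$ of them form a system of parameters of $S/P$, and so are algebraically independent modulo $P$. Put
$$A'=K[x_1,\dots,x_{N-h}]\ \subseteq\ A=K[x_1,\dots,x_{N-c}].$$
Then $A\subseteq R$ is a Noether normalization. Since $\dim S/P\ge N-h$, we have $P\cap A'=0$ for every associated prime $P$.

The proof of $(*)$ used only that $R$ is integral over the normal subring $A$. It therefore shows that $R/A$ is torsion-free over $A'$. Also $\dim(R/A)_1=c-t$. Apply Lemma 3 over $A'$, and then Lemma 4 and (1) to the $h-c$ remaining variables of $A$. This gives
$$z_k^A(R/A)\le\binom{h-t}{k+1}-\binom{h-c}{k+1}.$$
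As in Step 3,
$$z_k^A(R)\le\binom{N-c}{k+1}+\binom{h-t}{k+1}-\binom{h-c}{k+1}.$$
Now apply Lemma 4 and (1) to the $c$ remaining variables of $S$:
$$z_{n-1}^S(R)\le\binom Nn+\binom{c+h-t}n-\binom cn-\binom hn.$$
By (2),
$$\beta_{i,i+2}(I)\le\binom{c+h-t}n+\binom tn-\binom cn-\binom hn\le\binom{c+h}n-\binom cn-\binom hn.$$
For $n=2$, the right side is $ch$. $\blacksquare$

## 5. Sharpness

The examples below are those of [2, Section 4] in slightly more general form. One computation handles both.

Let $1\le c\le h$, let $N=c+h$, and let $I_1=0$. Suppose there is a graded exact sequence
$$0\longrightarrow S/I\longrightarrow E\longrightarrow K\longrightarrow0$$
in which each $\operatorname{Tor}_n^S(E,K)$ is concentrated in degree $n$ and has dimension $\binom cn+\binom hn$. For $n\ge2$ we have $\operatorname{Tor}^S_n(S/I,K)_n=0$, by Step 1. The long exact sequence of Tor then gives
$$0\to\operatorname{Tor}^S_n(E,K)_n\to\operatorname{Tor}^S_n(K,K)_n\to\operatorname{Tor}^S_{n-1}(S/I,K)_n\to0.$$
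Consequently,
$$\beta_{n-2,n}(I)=\binom{c+h}n-\binom cn-\binom hn\qquad\text{for all }n\ge2.\tag{3}$$

**Two linear spaces.** In $S=K[u_1,\dots,u_c,v_1,\dots,v_h]$, take
$$I=(u_1,\dots,u_c)\cap(v_1,\dots,v_h),\qquad E=S/(u_1,\dots,u_c)\oplus S/(v_1,\dots,v_h).$$
Both summands of $E$ are resolved by Koszul complexes, so (3) applies. Thus Theorems 1 and 2 are sharp over every field, simultaneously for all $i$.

**A prime ideal.** Let $L/K$ be a quadratic field extension, such as $\mathbb C/\mathbb R$. Put
$$E=L[x_1,\dots,x_h],\qquad R=K\oplus E_{\ge1}.$$
The domain $R$ has dimension $h$ and is generated over $K$ by the $2h$-dimensional space $E_1$. So $R=S/I$, where $S=\operatorname{Sym}_K(E_1)$ and $I$ is a prime of height $h$ with $I_1=0$. Moreover, $E/R\cong K$.

The sequence $x_1,\dots,x_h$ is regular on both $S$ and $E$, and $E/(x_1,\dots,x_h)E\cong K^2$. Hence $E$ has the graded Betti numbers of $K^2$ over a polynomial ring in $h$ variables. Therefore (3) applies with $c=h$. This recovers [2, Theorem B]: for every $h\ge1$, a prime ideal attains all the bounds of Theorem 1.
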